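\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\diam}{\operatorname{diam}}

\title{Logarithm laws for strong unstable foliations\\
without geometric finiteness\\ and degenerate hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Athreya and Paulin proved that, in a geometrically finite negatively curved manifold, the logarithmic escape rate of the strong unstable leaf of a negatively recurrent vector is $1$ plus the linear escape rate of its backward geodesic. We determine all nonelementary manifolds with curvature at most $-1$ on which this law holds: they are those without dead ends of linear depth. If heights are measured by a Busemann function, we prove the law on every noncompact manifold, with a universal additive error. As an application, we decide which tame hyperbolic $3$-manifolds with incompressible ends satisfy the law.
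\end{abstract}

\section{Introduction}

Sullivan's logarithm law \cite{Sul} gives the depth reached by a typical geodesic in the cusps of a finite volume hyperbolic manifold. It has versions in locally symmetric spaces \cite{KM} and in variable curvature \cite{HP}. For unipotent actions on finite volume homogeneous spaces, almost sure laws are proved in \cite{AM,KeMo,Yu,KY}. For individual horospherical orbits in these spaces, Athreya and Margulis \cite{AM} give upper and lower bounds. An exact formula was found by Athreya \cite{Ath} for finite area hyperbolic surfaces, and by Athreya and Paulin \cite{AP} for geometrically finite manifolds.

In geometrically infinite manifolds, the topological behaviour of horospheres has been related to minimizing geodesics, see for instance \cite{LM} for degenerate $3$-manifolds and \cite{FLM} for regular covers. We know of no version of the formula of \cite{AP} for such manifolds. The purpose of this paper is to find its exact range of validity.

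\medskip
Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension at least $2$, with sectional curvature at most $-1$. Fix $o\in M$ and write $|x|=d(o,x)$. For $v\in T^1M$, let $t\mapsto v_t$ be the geodesic defined by $v$. We call $v$ \emph{negatively recurrent} if $\liminf_{t\to+\infty}|v_{-t}|<\infty$. Let $W^{su}(v)$ be the strong unstable leaf of $v$ and let $d^{su}$ be its Hamenst\"adt distance (see Section \ref{sec:back}). For a function $f$ on $M$, put
$$
\Theta^f_v(t)=\sup\{f(w_0)\;:\;w\in W^{su}(v),\ d^{su}(v,w)\le e^t\}.
$$
We write $\Theta_v$ when $f=|\cdot|$, and we set
$$
\alpha(v)=\limsup_{t\to+\infty}\frac{\Theta_v(t)}{t},\qquad
\omega(v)=\limsup_{t\to+\infty}\frac{|v_{-t}|}{t}.
$$
The main theorem of \cite{AP} says that
\begin{equation}\label{eq:AP}
\alpha(v)=1+\omega(v)
\end{equation}
if $M$ is geometrically finite and $v$ is negatively recurrent. A second version \cite[Theorem 2]{AP} replaces $|\cdot|$ by the depth in a given set of cusps.

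Our first result needs no further assumption on $M$. The \emph{Busemann function} of a minimizing ray $\sigma$ in $M$ is $x\mapsto\lim_{s\to+\infty}(s-d(x,\sigma(s)))$. A \emph{gauge} is a positive function $\psi$ tending to $+\infty$ such that $\psi(t)$ and $t/\psi(t)$ are eventually nondecreasing.

\begin{theo}\label{th:introbus}
Let $\beta$ be the maximum of finitely many Busemann functions on $M$. Let $v\in T^1M$ be such that $t-\beta(v_{-t})\to+\infty$ as $t\to+\infty$, for instance a negatively recurrent vector. For every gauge $\psi$,
$$
\limsup_{t\to+\infty}\frac{\Theta^\beta_v(t)-t}{\psi(t)}
=\limsup_{t\to+\infty}\frac{\beta(v_{-t})}{\psi(t)}.
$$
\end{theo}

Taking $\psi(t)=t$ and rays going out cusps gives \cite[Theorem 2]{AP}. Smaller gauges give second order terms, and Theorem \ref{th:add} is a version whose error is a universal additive constant. The assumption on $v$ cannot be dropped, because of the compact leaves around finite volume cusps.

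For the distance function there is an obstruction. Define
$$
D(x,r)=|x|+r-\max_{d(x,y)\le r}|y|,\qquad \Delta(r)=\sup_{|x|\le r}D(x,r).
$$
Thus $D(x,r)$ is the least time that is lost in trying to move away from $o$ for a time $r$, starting from $x$. Borrowing a term used for Cayley graphs (see \cite{CT}), we think of it as the depth of a dead end at $x$. Our main result is the following criterion.

\begin{theo}\label{th:intromain}
If $\pi_1M$ is nonelementary, the following assertions are equivalent.
\begin{enumerate}
\item[(1)] $\Delta(r)=o(r)$ as $r\to+\infty$.
\item[(2)] Equation \eqref{eq:AP} holds for every $v$ with $\liminf_{t\to+\infty}|v_{-t}|/t<1$.
\item[(3)] Equation \eqref{eq:AP} holds for every negatively recurrent $v$.
\end{enumerate}
\end{theo}

The function $\Delta$ is bounded if $M$ is geometrically finite, so this contains the theorem of \cite{AP}. It is also bounded for regular covers of closed manifolds with virtually abelian or hyperbolic deck group (Proposition \ref{pr:ex}). Whether or not (1) holds, we show that $\Theta_v(t)/t$ converges to $1$ almost everywhere for every invariant probability measure of the geodesic flow (Corollary \ref{co:ae}).

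\medskip
We apply Theorem \ref{th:intromain} to Kleinian groups. The terminology is recalled in Section \ref{sec:three}. The next statement covers in particular all Kleinian surface groups.

\begin{theo}\label{th:introthree}
Let $M$ be a noncompact orientable complete hyperbolic $3$-manifold with finitely generated nonelementary fundamental group and incompressible ends. Equation \eqref{eq:AP} holds for every negatively recurrent vector if and only if both of the following hold.
\begin{enumerate}
\item[(a)] No cusp of $M$ borders a degenerate end.
\item[(b)] The cores $\ga$ of the Margulis tubes, if there are infinitely many of them, have lengths satisfying $\log(1/\ell(\ga))=o(d(o,\ga))$.
\end{enumerate}
\end{theo}

For example, \eqref{eq:AP} fails on the infinite cyclic cover of the figure-eight knot complement. Proposition \ref{pr:knot} checks this directly. The proof of Theorem \ref{th:introthree} uses the model manifold of Minsky \cite{Min} and Brock, Canary and Minsky \cite{BCM}. Incompressibility is needed only in order to quote their theorem, and we do not treat compressible ends.

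\section{Background on $\CAT(-1)$ spaces}\label{sec:back}

The general facts below can be found in \cite{BH}. Let $X$ be a proper $\CAT(-1)$ space in which every geodesic segment extends to a geodesic line. Examples are the universal covers of the above manifolds, and locally finite trees without leaves. Let $\overline X=X\cup\partial_\infty X$.

The Gromov product $(x|y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$ extends continuously to $x,y\in\overline X$, and is infinite only when $x=y\in\partial_\infty X$. There is a universal constant $\delta$ such that
\begin{equation}\label{eq:hyp}
(x|y)_z\ge\min\{(x|u)_z,(u|y)_z\}-\delta,
\end{equation}
and such that the three internal points of a geodesic triangle (those sent to the centre of its comparison tripod) are within $\delta$ of each other.

Let $T^1X$ be the space of geodesic lines $v:t\mapsto v_t$. The leaf $W^{su}(v)$ consists of the lines $w$ with $d(v_{-t},w_{-t})\to0$ as $t\to+\infty$, and
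$$
d^{su}(v,w)=\lim_{t\to+\infty}e^{\frac12d(v_t,w_t)-t}.
$$
Once $v$ is fixed, we write
$$
c(t)=v_{-t},\qquad b(y)=\lim_{t\to+\infty}\big(d(y,c(t))-t\big).
$$
The horosphere $\{b=0\}$ is the set of points $w_0$ with $w\in W^{su}(v)$. The function
$$
\langle x,y\rangle=\tfrac12\big(b(x)+b(y)-d(x,y)\big)=\lim_{t\to+\infty}\big((x|y)_{c(t)}-t\big)
$$
also satisfies \eqref{eq:hyp}.

For $y\in X$, let $c(p)$ be its closest point on the line $c$, and let $\rho=d(y,c(p))$. We call $(p,\rho)$ the \emph{coordinates} of $y$. Comparison with the hyperbolic plane gives $\cosh d(y,c(t))\ge\cosh\rho\,\cosh(t-p)$. Hence
\begin{equation}\label{eq:proj}
\rho+|t-p|-1\le d(y,c(t))\le\rho+|t-p|,\qquad \rho-p-1\le b(y)\le\rho-p.
\end{equation}

Let $\Ga$ be a discrete group of isometries of $X$ such that $M=\Ga\backslash X$ is not compact. Fix $o\in X$ and put $|x|=d(x,\Ga o)$. We identify functions on $M$ with $\Ga$-invariant functions on $X$, and we use the notation of the introduction in this setting. If $\Ga$ is \emph{nonelementary}, that is, if its limit set has at least three points, then it contains a loxodromic element and fixes no point of $\partial_\infty X$.

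\section{Horospheres and dead ends}\label{sec:lem}

This section contains the geometric estimates used in the proofs. Except in Lemma \ref{le:concat}, the constants in $O(1)$ are universal.

\begin{lemm}\label{le:horo}
Let $w\in W^{su}(v)$ and $L=\max\{0,\log d^{su}(v,w)\}$. For every $t\ge0$,
$$
d(w_0,c(t))=2\max\{t,L\}-t+O(1).
$$
\end{lemm}

\begin{proof}
The triangle inequality gives $d(v_0,w_0)\ge2L$. For $s\ge0$ we have $\langle v_0,v_s\rangle=\langle w_s,w_0\rangle=0$, and $\langle v_s,w_s\rangle$ tends to $-\log d^{su}(v,w)$ as $s\to+\infty$. Two applications of \eqref{eq:hyp} give $\langle v_0,w_0\rangle\ge-L-2\delta$. Therefore $d(v_0,w_0)=2L+O(1)$.

Since $b(w_0)=0$, the coordinates of $w_0$ satisfy $\rho=p+O(1)$. By \eqref{eq:proj} with $t=0$, both equal $L+O(1)$. The result follows from \eqref{eq:proj}.
\end{proof}

The \emph{defect} of a $1$-Lipschitz function $f:X\to\RR$ is
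$$
D_f(x,r)=f(x)+r-\max_{d(x,y)\le r}f(y).
$$
It is nonnegative, nondecreasing and $1$-Lipschitz in $r$, and $2$-Lipschitz in $x$. If $y$ realizes the maximum, then $d(x,y)\ge r-D_f(x,r)$ and
\begin{equation}\label{eq:climb}
f(z)\ge f(x)+d(x,z)-D_f(x,r)\qquad\text{for all }z\in[x,y].
\end{equation}
The defect of a $\Ga$-invariant function may be computed in $M$, and the defect of $|\cdot|$ is $D$.

The Busemann function $\beta$ of a minimizing ray $\sigma$ of $M$ has zero defect. Indeed, if $y_s$ is at distance $r$ from $x$ on a minimizing segment from $x$ to $\sigma(s)$, then $\beta(y_s)\ge s-d(x,\sigma(s))+r$, which tends to $\beta(x)+r$. A maximum of finitely many such functions also has zero defect. Since $M$ is not compact, there is a minimizing ray starting at the image of $o$. Its Busemann function $\beta_0$ satisfies $-|x|\le\beta_0(x)\le|x|$, and so
\begin{equation}\label{eq:triv}
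D(x,r)\le2|x|.
\end{equation}

The next lemma compares the leaf of $v$ with its backward geodesic. As in \cite{AM,AP}, the upper bound is the triangle inequality, and the lower bound comes from a geodesic that leaves $c$ and climbs as fast as possible. Here we have no cusp to aim at, and this geodesic may follow $c$ for a long time. We control that time by the function
$$
g(t)=t-f(c(t)),
$$
which is nondecreasing and $2$-Lipschitz. A similar function is called the slack in \cite{FLM}.

\begin{lemm}\label{le:key}
Let $f:X\to\RR$ be $1$-Lipschitz and let $v\in T^1X$.
\begin{enumerate}
\item[(i)] For every $t\ge0$, we have $\Theta^f_v(t)\le t+f(c(t))-D_f(c(t),t)+O(1)$.
\item[(ii)] Let $0\le t\le T$ and $\epsilon=D_f(c(t),4T)$. If $g(T)>g(t)+\epsilon+1$, then there exists $s\ge t$ such that
$$
\Theta^f_v(s)\ge2s-g(t)-\epsilon-O(1).
$$
\end{enumerate}
\end{lemm}

\begin{proof}
If $d^{su}(v,w)\le e^t$, then $d(w_0,c(t))\le t+O(1)$ by Lemma \ref{le:horo}. This proves (i).

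For (ii), let $y$ maximize $f$ on the closed ball of radius $4T$ about $c(t)$, and let $(p,\rho)$ be its coordinates. By \eqref{eq:climb} and \eqref{eq:proj},
$$
f(c(p))\ge f(y)-\rho\ge f(c(t))+(p-t)-\epsilon-1.
$$
Thus $g(p)\le g(t)+\epsilon+1<g(T)$, so that $p<T$ and $p+|t-p|\le2T$. We also have $\epsilon+1<g(T)-g(t)\le2T$. Hence
$$
b(y)\ge\rho-p-1\ge(4T-\epsilon)-|t-p|-p-1>0.
$$
Since $b(c(t))=-t\le0$, the segment $[c(t),y]$ contains a point $w_0$ with $w\in W^{su}(v)$. Let $s=\max\{t,\log d^{su}(v,w)\}$. By \eqref{eq:climb} and Lemma \ref{le:horo},
$$
\Theta^f_v(s)\ge f(w_0)\ge f(c(t))+2s-t-\epsilon-O(1).\qedhere
$$
\end{proof}

To construct vectors violating \eqref{eq:AP}, we need geodesics that go straight to a dead end and come straight back.

\begin{lemm}\label{le:loop}
If $D(x,r)>\delta+1$, then there exist $\ga\in\Ga$ and $m\in[o,\ga o]$ such that $|m|\le|x|+r$ and
$$
d(o,m)=|m|+O(1),\quad d(m,\ga o)=|m|+O(1),\quad D(m,r)\ge D(x,r)-O(1).
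$$
\end{lemm}

\begin{proof}
Translate $x$ so that $d(o,x)=|x|$, and extend $[o,x]$ to a ray $\sigma$ in $X$. The function $u\mapsto u-|\sigma(u)|$ is continuous and nondecreasing. It vanishes on $[0,|x|]$ and is at least $D(x,r)$ at $|x|+r$. So it takes the value $\delta+1$ at some $u\le|x|+r$.

Let $\ga o$ be an orbit point closest to $z=\sigma(u)$. Let $m\in[o,\ga o]$, $m'\in[o,z]$ and $m''\in[z,\ga o]$ be the internal points of the triangle with vertices $o,z,\ga o$. Then $d(o,m)=d(o,m')\le u$ and
$$
|m''|=d(m'',\ga o)=d(m,\ga o)=d(o,m)-\delta-1.
$$
This gives all the assertions except the last one. It also gives $|m'|\le|m''|+\delta<d(o,m')$, so $m'$ lies between $x$ and $z$. Therefore $|m'|\ge|x|+d(x,m')-\delta-1$. The maximum of $|\cdot|$ on a ball of radius $r$ is a $1$-Lipschitz function of its centre, so $D(m',r)\ge D(x,r)-\delta-1$. We conclude using $d(m,m')\le\delta$.
\end{proof}

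The last lemma is a standard way of concatenating geodesic loops.

\begin{lemm}\label{le:concat}
Assume that $\Ga$ is nonelementary.
\begin{enumerate}
\item[(i)] There are a finite set $E\subset\Ga$ and a constant $\kappa_0$ such that, for all $y,y'\in\overline X$, some $a\in E$ satisfies $(y|ay')_o\le\kappa_0$.
\item[(ii)] There is a constant $\kappa$ with the following property. For every sequence $(\ga_j)_{j\ge1}$ in $\Ga$ with $d(o,\ga_jo)\ge\kappa$, there are a geodesic ray $c$ and times $0=\tau_0<\tau_1<\cdots$ such that, for each $j$, the points $c(\tau_{j-1})$ and $c(\tau_j)$ are within $\kappa$ of the initial and terminal points of a $\Ga$-translate of $[o,\ga_jo]$.
\end{enumerate}
\end{lemm}

\begin{proof}
As $\Ga$ fixes no point at infinity, for each pair $(y,y')$ some $a\in\Ga$ makes $(y|ay')_o$ finite. Continuity and the compactness of $\overline X\times\overline X$ give (i).

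Put $a_1=1$, and choose $a_j\in E$ for $j\ge2$ inductively, so that the elements $h_j=a_j\ga_j$ satisfy $(h_{j-1}^{-1}o\,|\,h_jo)_o\le\kappa_0$. Let $y_0=o$ and $y_j=h_1\cdots h_jo$. Then $(y_{j-1}|y_{j+1})_{y_j}\le\kappa_0$, and $d(y_{j-1},y_j)>2\kappa_0+3\delta$ if $\kappa$ is large. For $i<j<l$, induction using \eqref{eq:hyp} shows that $(y_i|y_{j+1})_{y_j}$ and $(y_{j-1}|y_l)_{y_j}$ are at most $\kappa_0+\delta$. Using \eqref{eq:hyp} again, we get $(y_i|y_l)_{y_j}\le\kappa_0+2\delta$.

Let $c$ be a limit of a subsequence of the segments $[o,y_l]$, and let $\tau_j=d(o,y_j)$. The $\tau_j$ increase, and $d(c(\tau_j),y_j)$ is bounded in terms of $\kappa_0$. The translate of $[o,\ga_jo]$ by $h_1\cdots h_{j-1}a_j$ has the required property.
\end{proof}

\section{Horospherical logarithm laws for discrete groups}\label{sec:law}

We begin with functions of bounded defect. The group plays no role in the following statement, which contains Theorem \ref{th:introbus}.

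\begin{theo}\label{th:add}
There is a universal constant $C$ with the following property. Let $f:X\to\RR$ be $1$-Lipschitz with $D_f\le A$ everywhere, and let $v\in T^1X$ satisfy $t-f(v_{-t})\to+\infty$. Let $\Psi$ be any real function such that $t-\Psi(t)$ is eventually nondecreasing, and put
$$
\ell=\limsup_{t\to+\infty}\big(f(v_{-t})-\Psi(t)\big)\in[-\infty,+\infty].
$$
Then
\begin{equation}\label{eq:add}
\ell-A-C\le\limsup_{t\to+\infty}\big(\Theta^f_v(t)-t-\Psi(t)\big)\le\ell+C.
\end{equation}
Moreover, for every gauge $\psi$,
\begin{equation}\label{eq:gauge}
\limsup_{t\to+\infty}\frac{\Theta^f_v(t)-t}{\psi(t)}=\limsup_{t\to+\infty}\frac{f(v_{-t})}{\psi(t)}.
\end{equation}
\end{theo}

\begin{proof}
Both upper bounds follow from Lemma \ref{le:key}(i). Since $g$ tends to $+\infty$, Lemma \ref{le:key}(ii) gives, for every $t\ge0$, some $s\ge t$ with
\begin{equation}\label{eq:later}
\Theta^f_v(s)\ge2s-g(t)-A-C.
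\end{equation}
For large $t$ we have $s-\Psi(s)\ge t-\Psi(t)$, and so
$$
\Theta^f_v(s)-s-\Psi(s)\ge f(c(t))-\Psi(t)-A-C.
$$
This proves \eqref{eq:add}.

Let $\lambda$ be a real number smaller than the right hand side of \eqref{eq:gauge}, and let $\Psi=\lambda\psi$. Then $\ell=+\infty$. If $\lambda\le0$, the function $t-\Psi(t)$ is eventually nondecreasing. If $\lambda>0$, then $\lambda\psi(t)\le f(c(t))-f(c(0))\le t$ for arbitrarily large $t$. Thus $1-\lambda\psi(t)/t$ is eventually nonnegative and nondecreasing, and so is its product with $t$. In both cases \eqref{eq:add} shows that the left hand side of \eqref{eq:gauge} is at least $\lambda$.
\end{proof}

This already has consequences for the distance function on every noncompact quotient. The last one should be compared with \cite[Corollary 12]{AP}, which gives the upper limit for the Bowen--Margulis measure of certain geometrically finite groups.

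\begin{coro}\label{co:ae}
Every negatively recurrent $v$ satisfies $1\le\alpha(v)\le1+\omega(v)$. Every $v$ with $\omega(v)=0$ satisfies
$$
\lim_{t\to+\infty}\frac{\Theta_v(t)}{t}=1.
$$
This limit holds almost everywhere for every probability measure on $\Ga\backslash T^1X$ invariant under the geodesic flow.
\end{coro}

\begin{proof}
Lemma \ref{le:key}(i) gives $\alpha(v)\le1+\omega(v)$ for all $v$. Now take $f=\beta_0$, so that $\Theta_v\ge\Theta_v^f$. If $v$ is negatively recurrent, then $\limsup f(v_{-t})/t\ge0$, and \eqref{eq:gauge} gives $\alpha(v)\ge1$.

If $\omega(v)=0$, then $g(t)\sim t$. Let $s=s(t)\ge t$ be as in \eqref{eq:later}. Lemma \ref{le:key}(i) gives $\Theta^f_v(s)\le2s-g(s)+O(1)$, so $g(s)\le g(t)+O(1)$ and $s\sim t$. For each $\eta>0$, it follows that $\Theta_v((1+\eta)t)\ge t-o(t)$. This proves the limit.

Finally, Birkhoff's theorem for the bounded function $v\mapsto|v_{-1}|-|v_0|$ shows that $|v_{-t}|/t$ converges almost everywhere. The limit is $0$ by Poincar\'e recurrence.
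\end{proof}

We now prove the main result.

\begin{theo}\label{th:main}
If $\Ga$ is nonelementary, then assertions (1), (2) and (3) of Theorem \ref{th:intromain} are equivalent for $M=\Ga\backslash X$.
\end{theo}

\begin{proof}
It is clear that (2) implies (3).

\medskip\noindent\emph{(1) implies (2).}
Only $\alpha(v)\ge1+\omega(v)$ has to be proved. Let $g(t)=t-|c(t)|$, and let $\lambda_-$ and $\lambda_+$ be the lower and upper limits of $g(t)/t$. Then $\lambda_-=1-\omega(v)\ge0$, and $\lambda_+>0$ by assumption. We claim that, for every $\lambda>\lambda_-$ close enough to $\lambda_-$, there are $K>1$ and arbitrarily large $t$ with
\begin{equation}\label{eq:turn}
g(t)\le\lambda t,\qquad g(Kt)\ge2\lambda t.
\end{equation}

If $\lambda_->0$, any $K>2\lambda/\lambda_-$ will do. If $\lambda_-=0$, let $0<\lambda<\lambda_+$ and $K=2$. Choose a large $t_0$ with $g(t_0)\le\lambda t_0/2$, and then $t_1>t_0$ with $g(t_1)>\lambda t_1$. The inequality $g(t)\le\lambda t$ holds on $[t_0/2,t_0]$. So the first of the numbers $t_1/2,t_1/4,\dots$ at which it holds is at least $t_0/2$, and this number satisfies \eqref{eq:turn}.

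Take $t$ as in \eqref{eq:turn} and $T=Kt$. For large $t$ we have $|c(t)|\le4T$, so $D(c(t),4T)\le\Delta(4T)=o(t)$, whereas $g(T)-g(t)\ge\lambda t$. Lemma \ref{le:key}(ii) provides $s\ge t$ with
$$
\Theta_v(s)\ge2s-\lambda t-o(t)\ge(2-\lambda-o(1))\,s.
$$
Letting $\lambda$ decrease to $\lambda_-$ gives $\alpha(v)\ge1+\omega(v)$.

\medskip\noindent\emph{(3) implies (1).}
Suppose that (1) fails. Lemma \ref{le:loop} gives $\eta>0$, $r_n\to+\infty$, $\ga_n\in\Ga$ and $m_n\in[o,\ga_no]$ such that
$$
D(m_n,r_n)\ge\eta r_n,\qquad |m_n|\le2r_n,
$$
and such that $m_n$ is at distance $|m_n|+O(1)$ from both endpoints of $[o,\ga_no]$. At a point of this segment at distance $u$ from $m_n$, the function $|\cdot|$ therefore equals $|m_n|-u+O(1)$. By \eqref{eq:triv}, $|m_n|\ge\eta r_n/2$. After passing to a subsequence, we may assume that $r_1$ is large, that $r_{n+1}/r_n\to+\infty$, and that $|m_n|/r_n\to\mu>0$.

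Fix a loxodromic $\theta\in\Ga$, and integers $k_n$ with $d(o,\theta^{k_n}o)=r_n+O(1)$. The function $|\cdot|$ is uniformly bounded on the segments $[o,\theta^{k_n}o]$. Apply Lemma \ref{le:concat}(ii) to the sequence $\theta^{k_1},\ga_1,\theta^{k_2},\ga_2,\dots$, and choose $v$ with $v_{-t}=c(t)$ for $t\ge0$. By convexity of the distance, $c$ follows the translated segments at bounded distance. So there are times
$$
t_n=(1+\mu+o(1))\,r_n\qquad\text{with}\qquad d(c(t_n),\Ga m_n)=O(1),
$$
such that $|c(t)|=|m_n|-|t-t_n|+O(1)$ on $I_n=[t_n-|m_n|,\,t_n+|m_n|]$, and $|c(t)|$ is bounded outside these intervals. In particular, $v$ is negatively recurrent.

Put $\omega=\mu/(1+\mu)$, so that $0<\omega<1$. Since $|m_n|=\omega t_n+o(r_n)$, we have, for $t\in I_n$,
$$
|c(t)|\le\omega t-(1-\omega)|t-t_n|+o(r_n).
$$
Together with the values at the times $t_n$, this shows that $\omega(v)=\omega$. On $I_n$ we also have $t\ge r_n-o(r_n)$, hence $D(c(t),t)\ge\eta r_n-2|t-t_n|-o(r_n)$. As $D\ge\frac{1-\omega}{2}D$, we obtain
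$$
|c(t)|-D(c(t),t)\le\omega t-\tfrac12(1-\omega)\eta\,r_n+o(r_n).
$$
Finally $t\le(1+2\mu+o(1))r_n$ on $I_n$. Lemma \ref{le:key}(i) now gives
$$
\alpha(v)\le1+\max\Big\{0,\ \omega-\frac{(1-\omega)\eta}{2(1+2\mu)}\Big\}<1+\omega(v).
$$
Thus (3) fails.
\end{proof}

Call a map a \emph{rough isometry} if it changes distances by a bounded amount and has coarsely dense image. A rough isometry between proper geodesic spaces, or a change of base point, changes $D$ by a bounded amount. So the validity of the law depends only on the rough isometry class of $M$.

\begin{prop}\label{pr:ex}
The function $D$ is bounded, so that Theorem \ref{th:add} applies to $f=|\cdot|$, in the following cases.
\begin{enumerate}
\item[(i)] The group $\Ga$ is geometrically finite.
\item[(ii)] The space $M$ is an infinite regular cover of a closed manifold, with virtually abelian or Gromov hyperbolic deck group.
\end{enumerate}
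In case (ii), if $\Ga$ is nontrivial, then uniformly for all $v\in T^1X$ and $t\ge0$,
$$
\Theta_v(t)=t+|v_{-t}|+O(1).
$$
\end{prop}

\begin{proof}
(i) There is an invariant family of disjoint horoballs, possibly empty, such that $\Ga$ acts cocompactly on the convex hull of the limit set minus their interiors \cite{Bow}. Take $o$ in this set. By Lemma \ref{le:loop}, it suffices to bound $D(m,r)$ for $m\in[o,\ga o]$. If $m$ is outside the horoballs, we use \eqref{eq:triv}.

Otherwise $m$ is at some depth $s$ in a horoball, whose boundary meets $[o,\ga o]$ at points $x,y$ on either side of $m$. Inequality \eqref{eq:hyp} for the product $\langle\cdot,\cdot\rangle$ associated with this horoball gives $\min\{d(m,x),d(m,y)\}\le s+2\delta$. Hence $|m|\le s+O(1)$. Moving a distance $r$ from $m$ towards the centre of the horoball, we reach a point where $|\cdot|\ge s+r$. So $D(m,r)=O(1)$.

(ii) If the deck group is virtually abelian, then $M$ is roughly isometric to a normed vector space by Burago's theorem \cite{Bur,CS}, and $D=0$ in such a space. If it is hyperbolic, then $M$ is Gromov hyperbolic, and every point is at bounded distance from a minimizing line. Let $x$ be on such a line and let $y_\pm$ be the two points of the line at distance $r$ from $x$. Since $(y_+|y_-)_x=0$, one of the products $(o|y_\pm)_x$ in $M$ is bounded. This bounds $D(x,r)$.

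For the last assertion, $\Ga$ is nonelementary and is normalized by a cocompact group. So Lemma \ref{le:concat}(i) holds at every base point $x$, with uniform bounds on the Gromov product and on $d(x,ax)$. Let $x=c(t)$ and $\xi=c(+\infty)$, and let $y$ maximize $|\cdot|$ on the closed ball of radius $t$ about $x$. We obtain a translate $z=ay$ with
$$
|z|=|x|+t+O(1),\qquad d(x,z)=t+O(1),\qquad(\xi|z)_x=O(1).
$$
Then $b(z)=b(x)+d(x,z)-2(\xi|z)_x=O(1)$, so $z$ is at bounded distance from $w_0$ for some $w\in W^{su}(v)$. Lemma \ref{le:horo} gives $\log d^{su}(v,w)\le t+O(1)$. After a bounded shift of $t$, this is the lower bound. The upper bound is Lemma \ref{le:key}(i).
\end{proof}

For instance, in a noncompact finite volume hyperbolic $n$-manifold, Sullivan's law and \eqref{eq:gauge} give $\limsup_{t\to+\infty}(\Theta_v(t)-t)/\log t=1/(n-1)$ for Liouville almost every $v$.

\section{An application to hyperbolic $3$-manifolds}\label{sec:three}

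In this section all points and distances are taken in $M$. We start with an elementary example.

\begin{prop}\label{pr:knot}
Let $M$ be the infinite cyclic cover of a hyperbolic knot complement. Then some negatively recurrent $v\in T^1M$ satisfies $\alpha(v)<1+\omega(v)$.
\end{prop}

\begin{proof}
The cusp of the knot complement lifts to a single cusp $P$. It is the quotient of the horoball $\{(u,u',y):y\ge1\}$ of the upper half-space by a translation in $u'$. The generator of the deck group adds a nonzero constant to $u$. Extend $u$ to a smooth function on $M$ with the same equivariance. Outside $P$, its gradient is bounded by some $k\ge1$, and we put $y=1$ there.

The map $(u,\max\{k,y\})$ from $M$ to the horodisc $\{y\ge k\}$ of the hyperbolic plane is $1$-Lipschitz. It has the $1$-Lipschitz section $(u,y)\mapsto(u,0,y)$, whose image is coarsely dense. So $M$ is roughly isometric to a horodisc, which we normalize to be $\{y\ge1\}$, with base point $(0,1)$.

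The distance from $(n,1)$ to a point $z=(u,y)$ of this horodisc is $\log\big(((u-n)^2+y^2)/y\big)+O(1)$. Let $x=(n,1)$ with $n\ge1$. Since $u^2+y^2\le2((u-n)^2+y^2)+2n^2$, we have $|z|\le\max\{d(x,z),|x|\}+O(1)$. Hence $D(x,|x|)\ge|x|-O(1)$, and Theorem \ref{th:main} applies.
\end{proof}

From now on, $M$ is as in Theorem \ref{th:introthree}. We recall the facts that we need, from \cite{Bon,Min,BCM}. Fix a small Margulis constant. The components of the thin part are cusps and Margulis tubes, and the cores of the tubes have length at most $1$. Let $M^0$ be $M$ minus the interiors of the cusps. It has finitely many ends. Each has a neighbourhood $S\times[0,\infty)$, where $S$ is a compact surface and $\partial S\times[0,\infty)\subset\partial M^0$. The end is \emph{incompressible} if $\pi_1S$ injects into $\pi_1M$, and a cusp \emph{borders} it if $\partial S\ne\emptyset$. It is \emph{degenerate} if all its neighbourhoods meet the convex core.

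A Margulis tube with core length $\ell$ has radius between $\frac12\log(1/\ell)-O(1)$ and $\log(1/\ell)+O(1)$, see \cite{BM} and \cite[Section 3]{Min}. So condition (b) says that $\diam T=o(d(o,T))$ as $T$ ranges over the Margulis tubes.

Let $T$ be a Margulis tube of radius $r$, or a cusp, in which case $r=\infty$. The \emph{depth} of a point of $T$ is its distance to $\partial T$. In cylindrical or horospherical coordinates, one sees that radial projection from $\partial T$ to depth $s\le r$ multiplies lengths by at most $2e^{-s}$, and by at least $e^{-s}/2$ if $s\le r-1$. Suppose that $q\in T$ has depth $s$, and that its radial projection to $\partial T$ is joined to a point $a$ by a path in $\partial T$ of length at most $\Lambda$, where $\Lambda\ge e^s$. Travelling at depth $\min\{\log\Lambda,r\}$ gives
\begin{equation}\label{eq:tube}
d(q,a)\le2\log\Lambda-s+2.
\end{equation}

\medskip\noindent\textbf{The model of a degenerate end.}
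Consider a degenerate end with surface $S$. We use the following description. It is the Bilipschitz Model Theorem of \cite{BCM}, applied to the cover associated with $\pi_1S$, with the blocks of the model \cite[Section 8]{Min} listed in the order of a resolution of the hierarchy \cite[Section 5]{Min}.

There are pants decompositions $P_0,P_1,\dots$ of $S$, where we count the components of $\partial S$ as curves of every $P_i$. One passes from $P_i$ to $P_{i+1}$ by exchanging one curve for another inside a one-holed torus or four-holed sphere $Z_i$. For each curve $\ga$ that occurs, $J(\ga)=\{i:\ga\in P_i\}$ is an interval, which is finite unless $\ga\subset\partial S$. To these data correspond a constant $k\ge3$ and a locally finite family of closed connected subsets of $M$: a \emph{block} $B_i$ for each $i$, a three-holed sphere $F_Q$ for each pair of pants $Q$ that occurs, and a set $T_\ga$ for each curve that occurs. They have the following properties.
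\begin{enumerate}
\item[(M1)] If $\ga\subset\partial S$, then $T_\ga$ is a cusp. Otherwise $T_\ga$ is a solid torus, which is a Margulis tube or has diameter at most $k$. The $T_\ga$ are pairwise disjoint, except that two components of $\partial S$ may give the same cusp. The boundary circles of $F_Q$ lie on the sets $\partial T_\ga$ for the corresponding curves $\ga\subset\partial Q$.
\item[(M2)] The boundary of $B_i$ consists of the $F_Q$, for the pairs of pants $Q\subset Z_i$ of $P_i$ and $P_{i+1}$, and of annuli joining their boundary circles. There is one annulus on $\partial T_\ga$ for each boundary component $\ga$ of $Z_i$ and for each of the two exchanged curves $\ga$. Blocks meet each other only along common surfaces $F_Q$, and meet the $T_\ga$ only along these annuli. If $\ga\notin P_0$, the annuli cover $\partial T_\ga$.
\item[(M3)] The blocks, the annuli and the $F_Q$ have intrinsic diameter at most $k$. The blocks have volume at least $1/k$.
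\item[(M4)] The union $U$ of the blocks, the $F_Q$ and the compact $T_\ga$ is a neighbourhood of the end in $M^0$. Every Margulis tube of radius greater than $k$ that meets $U$ is one of the $T_\ga$.
\end{enumerate}
We take $o$ in the thick part of the convex core. After discarding finitely many $P_i$, we may assume that $o$ lies in none of the sets $U$. The part of the convex core outside the cusps and the sets $U$ is relatively compact.

Let $I$ be an interval of indices. Call a curve \emph{persistent} over $I$ if it belongs to $P_i$ for all $i\in I$. Cut $S$ along some persistent curves and let $Y$ be one of the pieces. We call the sets $T_\ga$ with $\ga\subset\partial Y$ the \emph{walls}. For $i\in I$, let $\Sigma_i$ be the union of the $F_Q$ for the pairs of pants $Q\subset Y$ of $P_i$, and of the $T_\ga$ for the curves $\ga\in P_i$ interior to $Y$. It is a connected union of a bounded number of these sets. For $j<j'$ in $I$, let $W_{j,j'}$ be the union of the $\Sigma_i$ with $j\le i\le j'$ and of the $B_i$ with $j\le i<j'$ and $Z_i\subset Y$. Then:
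\begin{enumerate}
\item[(S)] A path that starts in $W_{j,j'}$, and meets neither $\Sigma_j\cup\Sigma_{j'}$ nor the interior of a wall, stays in $W_{j,j'}$.
\end{enumerate}
Indeed, a curve or a pair of pants in $Y$ that occurs between the indices $j$ and $j'$, but at neither of them, is created and removed between them. All the blocks adjacent to its $T_\ga$ or $F_Q$ then lie in $W_{j,j'}$, and (S) follows from (M2). The same holds for $j'=\infty$ when $I$ is infinite, with $\Sigma_\infty=\emptyset$.

\begin{proof}[Proof that (a) and (b) are sufficient]
By Theorem \ref{th:main} and Lemma \ref{le:loop}, it is enough to show that $\sup_rD(x,r)=o(|x|)$ as $x$ tends to infinity in the union of the geodesic loops based at $o$. These loops lie in the convex core. By (a), the convex core meets $\partial M^0$ in a compact set. So the proof of Proposition \ref{pr:ex}(i) bounds $D(x,r)$ when $x$ is outside the sets $U$.

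Let $x\in U$, and take $Y=S$. There are no walls, and $U$ is a neighbourhood of an end of $M$. The point $x$ is within $k$ of some $\Sigma_i$. Applying (b) successively to the tubes of $\Sigma_i$, starting near $x$, gives $\diam\Sigma_i=o(|x|)$. By (S), a minimizing ray from $o$ to this end meets $\Sigma_i$. Since $D(\cdot,r)$ vanishes on this ray and is $2$-Lipschitz, $D(x,r)\le2k+2\diam\Sigma_i=o(|x|)$.
\end{proof}

The converse is less direct, because a minimizing ray may cross a large tube. We will look for a region with no large tube in its interior, along which $|\cdot|$ varies by a definite proportion. Such a region turns out to contain a dead end.

Fix a curve $\ga$ and one of its sides in $S$. For $i\in J(\ga)$, the pair of pants of $P_i$ on that side determines a circle on $\partial T_\ga$. Choose one point on each such circle, and let $a_i$ be the point obtained for the index $i$. A \emph{track} of $\ga$ is a sequence $(a_i)_{i\in I}$, where $I\subset J(\ga)$ is a finite interval. Consecutive points of a track are equal or lie on a common annulus, so they are joined by a path of length at most $k$ in $\partial T_\ga$. Call a sequence of tracks \emph{steep} if the oscillation $R_n$ of $|\cdot|$ on the $n$-th track tends to infinity, and $|\cdot|=O(R_n)$ on that track.

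\begin{lemm}\label{le:steep}
Assume that $\Delta(r)=o(r)$. Let $R_n\to+\infty$, and let $\ga_n\not\subset\partial S$ be curves with $d(o,T_{\ga_n})=O(R_n)$ and $\diam T_{\ga_n}\ge R_n$. Then there is a steep sequence of tracks of the curves $\ga_n$.
\end{lemm}

\begin{proof}
For large $n$, we have $\ga_n\notin P_0$, and $T=T_{\ga_n}$ is a Margulis tube of radius $r\ge R_n/2-1$. Let $a=d(o,T)=O(r)$, and let $x$ be on the core of $T$, so that $a+r\le|x|\le a+r+1$. Let $y$ maximize $|\cdot|$ on the closed ball of radius $2|x|$ about $x$. Then $|y|\ge3|x|-o(r)$, so $y\notin T$. By \eqref{eq:climb}, a minimizing segment from $x$ to $y$ meets $\partial T$ at a point $z$ with
$$
|z|\ge a+2r-o(r)\ge a+R_n/2.
$$

The two tracks of $\ga_n$ over $J(\ga_n)$ start on a common annulus. Together they form a chain with steps at most $k$, which is $k$-dense in $\partial T$. Start from a point of this chain where $|\cdot|\le a+k$, and follow the chain towards a point within $k$ of $z$, until $|\cdot|$ first exceeds $a+R_n/3$. The portion travelled is a union of at most two tracks, on which $|\cdot|=O(R_n)$. One of them has oscillation at least $R_n/7$.
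\end{proof}

\begin{lemm}\label{le:nosteep}
If $\Delta(r)=o(r)$, then there is no steep sequence of tracks.
\end{lemm}

\begin{proof}
Suppose that there is one.

\medskip\noindent\emph{Step 1: a region with small cross-sections.}
Among the steep sequences in which the number of persistent curves does not depend on $n$, choose one for which this number is maximal. Let $I_n$ be its intervals and $R_n$ its oscillations.

Consider the curves $\ga'$ such that $J(\ga')$ is contained in $I_n$ and contains neither endpoint of $I_n$. For each fixed $K$, those with $d(o,T_{\ga'})\le KR_n$ satisfy $\diam T_{\ga'}=o(R_n)$, uniformly. Otherwise Lemma \ref{le:steep} would give, along a subsequence, steep tracks of such curves. Over each of these tracks, $\ga'$ and all the persistent curves of $I_n$ are persistent. After a further extraction, this contradicts maximality.

Every other curve occurring over $I_n$ belongs to $P_{\min I_n}\cup P_{\max I_n}$, so the number of such curves is bounded. Divide $I_n$ into a bounded number of intervals, over each of which each of these curves is either persistent or absent. One of the resulting tracks has oscillation at least a fixed positive multiple of $R_n$. Keep this track, and shorten it so that $|\cdot|$ takes its extreme values at its endpoints. We get a steep sequence, for which we reuse the notation $I_n,R_n$, with the following property.
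\begin{enumerate}
\item[($*$)] For each fixed $K$, the nonpersistent curves $\ga'$ occurring over $I_n$ with $d(o,T_{\ga'})\le KR_n$ satisfy $\diam T_{\ga'}=o(R_n)$, uniformly.
\end{enumerate}

We now drop the index $n$, and all estimates are for $n\to\infty$. Let $(a_i)$ be the track and let $\ga$ be its curve. Cut $S$ along the persistent curves $\ga'$ with $\diam T_{\ga'}>k$. They include $\ga$, since $\diam T_\ga\ge R$. Let $Y$ be the piece on the side of $\ga$ that defines the track. Its walls are cusps or Margulis tubes of radius greater than $1$. Each $\Sigma_i$ contains $a_i$, and $|a_i|=O(R)$. Applying ($*$) successively to the boundedly many tubes of $\Sigma_i$, we get
\begin{equation}\label{eq:small}
\max_{i\in I}\ \diam\Sigma_i=o(R).
\end{equation}
The moves with $Z_i\not\subset Y$ change neither $\Sigma_i$ nor the tracks of $\partial Y$ on the side of $Y$. Delete them, and renumber the indices as $0,\dots,N$.

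Choose $m$ such that $|a_m|$ is within $k$ of the mean of $|a_0|$ and $|a_N|$. Reversing the numbering if necessary, we assume that $m\le N/2$. Put $x=a_m$. Then
\begin{equation}\label{eq:gap}
\big|\,|x|-|a_0|\,\big|\ge R/2-k.
\end{equation}
By \eqref{eq:tube}, $d(x,a_0)\le2\log(km)+2$, so $\log m\ge R/4-O(1)$. The $N$ remaining blocks have disjoint interiors and lie in a ball of radius $O(R)$, so comparing volumes gives $\log m=O(R)$. Put
$$
h=\log m-R/10>0.
$$
Since $|\cdot|=O(R)$ on $W_{0,N}$ and $h=O(R)$, there is a constant $K$ such that $|\cdot|<KR$ on the closed $h$-neighbourhood of $W_{0,N}$.

\medskip\noindent\emph{Step 2: paths leaving the region.}
We claim that every path $\sigma$ of length at most $2KR$, going from $x$ either to $o$ or to a point where $|\cdot|\ge KR$, contains a point $q$ with
\begin{equation}\label{eq:exit}
d(q,a_0)\le d(q,x)+R/5+o(R).
\end{equation}

Stop $\sigma$ at the first point $q$, if there is one, that lies in a wall at depth $\min\{h,r-1\}$, where $r$ is the radius of that wall. Replace the portions of the stopped path inside the walls by their radial projections to the boundaries of the walls. We get a path $\sigma'$ from $x$, of length at most $4KRe^h$, that avoids the interiors of the walls.

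If $\sigma'$ meets $\Sigma_i$ and $i<N$, then $B_i$ lies within $o(R)$ of $\sigma'$, by \eqref{eq:small}. A ball of radius $\rho$ has volume $O(e^{2\rho})$, so this neighbourhood of $\sigma'$ has volume at most $e^{h+o(R)}$. By (M3), the number of indices $i$ such that $\sigma'$ meets $\Sigma_i$ is at most
$$
e^{h+o(R)}=m\,e^{-R/10+o(R)}<m.
$$
Hence $\sigma'$ misses some $\Sigma_j$ and some $\Sigma_{j'}$ with $0\le j<m<j'\le2m$. By (S), it stays in $W_{0,2m}$.

If $q$ did not exist, the endpoint of $\sigma$ would lie in $W_{0,2m}$, or in a wall and within $h$ of $W_{0,2m}$. This is excluded by the choices of $o$ and $K$. So $q$ exists. Let $s$ be its depth. Since $x$ is not in the interior of a wall, $d(q,x)\ge s$.

If $s=r-1$, then $q$ is within $r+2$ of every point of the boundary of its wall, and so $d(q,\Sigma_0)\le s+3$. If $s=h$, we use the fact that the radial projection of $q$ lies in $W_{0,2m}$. By following a track, we join this projection to $\Sigma_0$ by a path of length at most $3km$ in the boundary of the wall. Then \eqref{eq:tube} gives
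$$
d(q,\Sigma_0)\le2\log m-h+O(1)=s+R/5+O(1).
$$
In both cases, \eqref{eq:exit} follows from \eqref{eq:small}.

\medskip\noindent\emph{Step 3: the contradiction.}
First apply Step 2 to a minimizing segment from $x$ to $o$. Then $|q|=|x|-d(q,x)$, and \eqref{eq:exit} gives
$$
|a_0|\le|x|+R/5+o(R).
$$
Next let $y$ maximize $|\cdot|$ on the closed ball of radius $2KR$ about $x$. As $D(x,2KR)\le\Delta(2KR)=o(R)$, we have $|y|\ge KR$. Apply Step 2 to a minimizing segment from $x$ to $y$. Then $|q|\ge|x|+d(q,x)-o(R)$ by \eqref{eq:climb}, and \eqref{eq:exit} gives
$$
|a_0|\ge|x|-R/5-o(R).
$$
These two inequalities contradict \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof that (a) and (b) are necessary]
Assume that \eqref{eq:AP} holds for all negatively recurrent vectors. Then $\Delta(r)=o(r)$ by Theorem \ref{th:main}.

If (a) fails, consider a boundary curve of the surface of a degenerate end. Its points $a_i$ leave every compact set, so its tracks over the intervals $[0,n]$ form a steep sequence.

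If (b) fails, there are Margulis tubes $T_n$ with $\diam T_n\to+\infty$ and $d(o,T_n)=O(\diam T_n)$. Their cores lie in the convex core and leave every compact set. After extraction, they are therefore tubes $T_{\ga_n}$ of a single degenerate end, and Lemma \ref{le:steep} gives a steep sequence.

Both cases contradict Lemma \ref{le:nosteep}. This completes the proof of Theorem \ref{th:introthree}.
\end{proof}

\noindent\textbf{Remark.} If (a) holds and $M$ has only finitely many Margulis tubes, the proof of sufficiency shows that $D$ is bounded. The additive law \eqref{eq:add} then holds for the distance function as well.

\end{document}
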